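\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\real}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The free boundary for the lower dimensional obstacle problem]
{An elementary proof of the regularity of the free boundary
for the lower dimensional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Athanasopoulos, Caffarelli and
Salsa that the free boundary of the thin obstacle problem is a
$C^{1,\alpha}$ graph near a point of frequency less than~$2$.
The Poincar\'e inequality in a ball and the Schwarz inequality take the
place of the boundary Harnack principle.
\end{abstract}
\maketitle

\section{Introduction}

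This note is concerned with the free boundary in the thin obstacle problem.
One looks for a function $u$ in a ball of $\real^n$, $n\ge3$, such that:
\begin{itemize}
\item[a)] $u$ is harmonic on both sides of a hyperplane and nonnegative on it;
\item[b)] $u$ is superharmonic across the hyperplane, and harmonic across the
part of it where $u>0$.
\end{itemize}
This is the scalar model of Signorini's contact problem. For its other
applications and its history see \cite{PSU} and \cite{Fe}.

Athanasopoulos, Caffarelli and Salsa \cite[Theorem 5]{ACS} proved that the
edge of the contact set is a $C^{1,\alpha}$ surface near every point where
Almgren's frequency is less than $2$. They identify the blow-up limits by
means of semiconvexity, obtain a cone of monotone directions from a barrier,
and conclude with a boundary Harnack principle in a slit domain. De Silva and
Savin \cite{DS} later found a short proof of that principle, which rests on the
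interior and weak Harnack inequalities and on an iteration over scales.
A second route goes through the Weiss energy and an epiperimetric inequality,
proved by contradiction in \cite{GPS}, \cite{FS} and with an explicit
competitor in \cite{CSV}. A third one linearizes the problem around the
blow-up limit (see \cite{An} and \cite[Section 9]{ASW}).

We show that none of these tools is needed. Every derivative $w$ of $u$ along
the hyperplane satisfies
$$\frac r2\,\frac d{dr}\av{w^2}\ \ge\ \av{w^2}-\av{w}^2,$$
where the brackets denote the mean over a sphere of radius $r$. Thus a
derivative can decay slowly only if it is strongly correlated with the
constant function $1$, and two orthogonal derivatives cannot both be.
For a blow-up limit, this remark shows that the limit depends on two variables
only. For $u$ itself, it shows that the derivatives along the free boundary
are smaller than the derivative across it by a power of $r$. This gives the
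H\"older continuity of the normal.

Apart from textbook facts on harmonic and subharmonic functions, the only
result we quote is the $C^{1,\beta}$ estimate for $u$ from \cite{C}. Its
optimal form \cite{AC} is not used. Several ingredients are borrowed, although
we prove them. The use of Almgren's formula and the blow-up scheme come
from \cite{ACS}. The inequality above is a form of the classical sharp
Poincar\'e inequality for traces. Spectral arguments on the sphere are applied
to derivatives of homogeneous solutions in \cite{ACS} and, for two-valued
harmonic functions, in \cite{SW}. The final passage from a rate of convergence
to a graph follows the pattern of \cite{W}, \cite{GPS}, \cite{FS}. What appears
to be new is the monotonicity formula of Lemma~\ref{lem:decay}, along with the
brief reduction to two variables in Lemma~\ref{lem:profile}.

\section{Setting of the problem and known results}

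Write $x=(x',x_n)$, $\Pi=\{x_n=0\}$ and $B_r^+=B_r\cap\{x_n>0\}$. Vectors of
$\Pi$ are called \emph{tangential}, $\nabla'$ is the gradient in $x'$, and
$u_\tau=\tau\cdot\nabla u$. On $\Pi$, derivatives are taken from the side
$x_n>0$.

Let $u$ minimize $\int_{B_1}|\nabla u|^2$ among the $H^1$ functions that have
the same boundary values and are nonnegative on $\Pi$. As in \cite{ACS}, $u$ is
taken even in $x_n$. It is known (\cite{C}; see also \cite[Chapter 9]{PSU})
that for some $\beta=\beta(n)>0$ the function $u$ is locally $C^{1,\beta}$ in
$B_1\cap\{x_n\ge0\}$, with
\begin{equation}\label{eq:reg}
\|u\|_{C^{1,\beta}(B_{1/2}^+)}\le C(n)\|u\|_{L^2(B_1)}.
\end{equation}
The Euler--Lagrange conditions are
\begin{equation}\label{eq:sig}
\Delta u=0\ \text{ for }x_n>0,\qquad
u\ge0,\quad u_n\le0,\quad u\,u_n=0\ \text{ on }\Pi .
\end{equation}
By a \emph{solution}, in $\real^n$ or in a ball centered on $\Pi$, we mean a
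function that is even in $x_n$, is $C^1$ on $\{x_n\ge0\}$ and satisfies
\eqref{eq:sig}. A solution is a local minimizer, as an integration by parts
shows, so \eqref{eq:reg} applies to it after scaling. Hence a sequence of
solutions bounded in $L^2_{\rm loc}$ has a subsequence converging in
$C^1_{\rm loc}(\{x_n\ge0\})$ to a solution.

The contact set is $\Lambda=\Pi\cap\{u=0\}$, and the free boundary $F$ is its
boundary relative to $\Pi\cap B_1$. By \eqref{eq:sig}, $\nabla'u=0$ on
$\Lambda$ and $u_n=0$ on the rest of $\Pi$. In particular $u$ is harmonic
outside $\Lambda$, by reflection. It follows that:
\begin{itemize}
\item[(i)] $u_n\nabla'u=0$ on $\Pi$, and $u=|\nabla u|=0$ on $F$;
\item[(ii)] for tangential $\tau$, the function $u_\tau$ is continuous in the
whole domain and harmonic in $\{u_\tau\ne0\}$.
\end{itemize}

We denote by $\av{f}_{x,r}$ the mean of $f$ over $\partial B_r(x)$. We omit
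$x$ when $x=0$, and both subscripts when the sphere is clear.

\section{Two Differential Inequalities}

For a solution $u$ and $x\in\Pi$ put
$$H(x,r)=\av{u^2}_{x,r},\qquad
D(x,r)=\frac{r\int_{B_r(x)}|\nabla u|^2}{\int_{\partial B_r(x)}u^2}.$$
The first lemma is well known, and we recall its usual proof.

\begin{lem}[Almgren's formula]\label{lem:freq}
Let $u\not\equiv0$ be a solution. Then $H>0$, $D$ is nondecreasing in $r$, and
\begin{equation}\label{eq:doubling}
H(x,r)\le H(x,R)\le (R/r)^{2D(x,R)}H(x,r)\qquad(r\le R).
\end{equation}
If $D(0,r)=\kappa$ for all $r$, then $u$ is homogeneous of degree $\kappa$.
\end{lem}

\begin{proof}
Let $x=0$. The fields $u\nabla u$ and $|\nabla u|^2y-2(y\cdot\nabla u)\nabla u$
have no flux through $\Pi$, by \eqref{eq:sig} and (i). The divergence theorem
in the two half balls gives
$$\int_{B_r}|\nabla u|^2=\int_{\partial B_r}u\,u_r,\qquad
(n-2)\int_{B_r}|\nabla u|^2=r\int_{\partial B_r}\big(|\nabla u|^2-2u_r^2\big),$$
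where $u_r$ is the radial derivative. If $H(0,r)=0$, the first identity forces
$u=0$ in $B_r$, hence everywhere by analyticity. So $H>0$. For
$I=r^{2-n}|\partial B_1|^{-1}\int_{B_r}|\nabla u|^2$ the two identities read
$I=r\av{u\,u_r}$ and $I'=2r\av{u_r^2}$. Since $D=I/H$ and $H'=2\av{u\,u_r}$,
$$rH'=2DH,\qquad rHD'=2\av{(r\,u_r-D\,u)^2}.$$
The second formula shows that $D'\ge0$, and that $r\,u_r=\kappa u$ if
$D\equiv\kappa$. Integrating the first we get \eqref{eq:doubling}.
\end{proof}

By (ii), the next lemma applies to every tangential derivative of a solution.

\begin{lem}[Variance inequality]\label{lem:var}
Let $w$ be continuous in $B_R$ and harmonic in $\{w\ne0\}$. Then $w^2$ is
subharmonic, $\av{w^2}_r$ is a $C^1$ function of $r\in(0,R)$, and
\begin{equation}\label{eq:var}
\frac r2\,\frac d{dr}\av{w^2}_r\ \ge\ \av{w^2}_r-\av{w}_r^2 .
\end{equation}
The inequality is strict unless $w$ is harmonic in $B_r$.
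\end{lem}

\begin{proof}
Set $\nabla w=0$ on $\{w=0\}$. Take $G_j\in C^2(\real)$, vanishing near $0$,
with $0\le G_j''\uparrow2$ on $\real\setminus\{0\}$. Then, classically in $B_R$,
$$\Delta\big(G_j(w)\big)=G_j''(w)|\nabla w|^2,\qquad
\nabla\big(G_j'(w)\big)=G_j''(w)\nabla w,$$
while $G_j(w)\to w^2$ and $G_j'(w)\to2w$ locally uniformly. By monotone
convergence, the first formula gives $\Delta(w^2)=2|\nabla w|^2\in L^1_{\rm loc}$
in the sense of distributions. The second then gives $w\in H^1_{\rm loc}$, with
gradient $\nabla w$. In particular
$$\frac12\,\frac d{dr}\av{w^2}_r=\frac1{|\partial B_r|}\int_{B_r}|\nabla w|^2,$$
which is continuous in $r$. To prove \eqref{eq:var} we may assume $r=1$. Let
$h$ be the harmonic function in $B_1$ equal to $w$ on $\partial B_1$, and write
$h=\sum_{k\ge0}h_k$ with $h_k$ a homogeneous harmonic polynomial of degree $k$.
By Dirichlet's principle,
$$\frac1{|\partial B_1|}\int_{B_1}|\nabla w|^2
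\ge\frac1{|\partial B_1|}\int_{B_1}|\nabla h|^2
=\sum_{k\ge1}k\av{h_k^2}\ge\sum_{k\ge1}\av{h_k^2}=\av{w^2}-\av{w}^2,$$
and the first inequality is strict unless $w=h$.
\end{proof}

\section{Blow-up Profiles}

Given a tangential unit vector $\nu$, write $x\cdot\nu+i|x_n|=\rho e^{i\psi}$
with $0\le\psi\le\pi$, and let
$$U^\nu=c_n\,\rho^{3/2}\cos\tfrac32\psi ,$$
where $c_n>0$ is fixed by $\av{(U^\nu)^2}_1=1$. This is a solution, and
\begin{equation}\label{eq:gradU}
\nabla U^\nu=\tfrac32c_n\,\rho^{1/2}
\big(\cos\tfrac\psi2\ \nu-\sin\tfrac\psi2\ e_n\big)\qquad(x_n\ge0).
\end{equation}
The function $g=\nu\cdot\nabla U^\nu$ is homogeneous of degree $\frac12$, so it
is not harmonic in $B_1$. Lemma~\ref{lem:var} gives
$\frac12\av{g^2}_1>\av{g^2}_1-\av{g}_1^2$, that is,
\begin{equation}\label{eq:theta}
\theta:=\frac{\av{g}_1^2}{\av{g^2}_1}>\frac12 .
\end{equation}
The number $\theta$ depends only on $n$.

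\begin{lem}\label{lem:profile}
Let $v$ be a solution in $\real^n$, homogeneous of degree $\kappa<2$, with
$v(0)=|\nabla v(0)|=0$ and $\av{v^2}_1=1$. Then $\kappa=\frac32$ and $v=U^\nu$
for some $\nu$.
\end{lem}

\begin{proof}
Since $v=o(|x|)$ at the origin, $\kappa>1$. A tangential derivative $v_\tau$ is
homogeneous of degree $\kappa-1$, so \eqref{eq:var} becomes
$$(2-\kappa)\av{v_\tau^2}_1\le\av{v_\tau}_1^2 .$$
Hence $v_\tau\equiv0$ for every tangential $\tau$ orthogonal to the vector
$\av{\nabla'v}_1$, and $v$ depends only on $x_n$ and on one tangential variable
$x\cdot\nu$.

Thus $v=\rho^\kappa\phi(\psi)$, where $\phi''+\kappa^2\phi=0$ on $[0,\pi]$ and,
by \eqref{eq:sig}, $\phi\phi'=0$ at both endpoints. As $\kappa$ is not an
integer, neither $\phi$ nor $\phi'$ vanishes at both. Replacing $\nu$ by $-\nu$
if necessary, we have $\phi'(0)=\phi(\pi)=0$. So $\phi=a\cos\kappa\psi$ and
$\kappa=\frac32$. Finally $a=c_n$, since $v\ge0$ on $\Pi$ and $\av{v^2}_1=1$.
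\end{proof}

From now on $u$ is a solution in $B_1$ with
$$0\in F,\qquad \mu:=D(0,0^+)<2 .$$
Since $D$ is continuous in $x$, there are $r_1,\delta_1\in(0,\frac12)$ such that
$D(x,r_1)<2$ for every $x$ in the compact set $K=F\cap\overline{B_{\delta_1}}$.
For $x\in K$ and $0<r\le r_1$ let
$$v_{x,r}(y)=\frac{u(x+ry)}{H(x,r)^{1/2}} ,$$
and let $\nu(x,r)$ be a tangential unit vector $\nu$ that maximizes
$\av{u_\nu^2}_{x,r}$, with the sign chosen so that $\av{u_\nu}_{x,r}\ge0$.

\begin{lem}\label{lem:blowup}
As $r\to0$, $\|v_{x,r}-U^{\nu(x,r)}\|_{C^1(\overline{B_2^+})}\to0$ uniformly for
$x\in K$. In particular, uniformly for $x\in K$ and with $\nu=\nu(x,r)$,
\begin{equation}\label{eq:limits}
D(x,r)\to\frac32,\qquad
\frac{\av{u_\nu}_{x,r}^2}{\av{u_\nu^2}_{x,r}}\to\theta .
\end{equation}
\end{lem}

\begin{proof}
Given $x_j\in K$ and $r_j\to0$, it is enough to prove the convergence along a
subsequence. We may suppose that $x_j\to x\in K$ and $\nu(x_j,r_j)\to\bar\nu$.
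By \eqref{eq:doubling}, $\av{v_{x_j,r_j}^2}_R\le\max(1,R^4)$ for
$R\le r_1/r_j$. So a subsequence of $v_{x_j,r_j}$ converges to a solution $v$ in
$\real^n$ with $v(0)=|\nabla v(0)|=0$ and $\av{v^2}_1=1$. The frequency of $v$
in $B_R$ is $\lim_jD(x_j,Rr_j)$.

If the sequence $x_j$ is constant, this limit equals $D(x,0^+)<2$ for all $R$,
and Lemmas \ref{lem:freq} and \ref{lem:profile} apply. Therefore
$D(x,0^+)=\frac32$ at every point of $K$. For a general sequence we deduce that,
for fixed $R>0$ and $s\le r_1$ and for large $j$,
$$\tfrac32\le D(x_j,Rr_j)\le D(x_j,s).$$
Letting $j\to\infty$ and then $s\to0$, we see that $v$ has constant frequency
$\frac32$. By the same two lemmas, $v=U^\nu$ for some $\nu$. Finally, $\bar\nu$
maximizes $\av{v_\tau^2}_1=(\tau\cdot\nu)^2\av{g^2}_1$ among tangential unit
vectors $\tau$, and $\av{v_{\bar\nu}}_1\ge0$. Since $\av{g}_1>0$, this means
$\bar\nu=\nu$.
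\end{proof}

\section{Decay of the Derivatives along the Free Boundary ($\mu<2$)}

We measure how far $\nabla'u$ is from having a constant direction by
$$E(x,r)=\min_{\nu\in\Pi,\ |\nu|=1}\av{|\nabla'u-u_\nu\,\nu|^2}_{x,r}.$$
The minimum is attained at $\nu(x,r)$. The following lemma is the heart of the
proof.

\begin{lem}\label{lem:decay}
Let $0<\gamma<\theta$. There are $r_0,C>0$ such that, for every $x\in K$,
$$r^{-2\gamma}E(x,r)\ \text{ is nondecreasing for }0<r\le r_0,$$
and, for such $r$ and $\nu=\nu(x,r)$,
\begin{equation}\label{eq:decay}
|\nabla'u-u_\nu\,\nu|\le Cr^\gamma\quad\text{in }B_{r/2}(x).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:limits} we can choose $r_0<r_1$ so that
$\av{u_\nu}^2\ge\gamma\av{u_\nu^2}>0$ on $\partial B_r(x)$ whenever $x\in K$,
$r\le r_0$ and $\nu=\nu(x,r)$. Fix such $x$, $r$, $\nu$, and let $\tau\perp\nu$
be tangential. The maximality of $\nu$ gives $\av{u_\tau u_\nu}=0$. With
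$t=\av{u_\nu}/\av{u_\nu^2}$, the Schwarz inequality yields
$$\av{u_\tau}^2=\av{u_\tau(1-t\,u_\nu)}^2
\le\av{u_\tau^2}\Big(1-\frac{\av{u_\nu}^2}{\av{u_\nu^2}}\Big)
\le(1-\gamma)\av{u_\tau^2}.$$
Inserting this in \eqref{eq:var}, we get
\begin{equation}\label{eq:key}
r\,\frac d{ds}\Big|_{s=r}\av{u_\tau^2}_{x,s}\ \ge\ 2\gamma\,\av{u_\tau^2}_{x,r}.
\end{equation}
Let $\tau_1,\dots,\tau_{n-2},\nu$ be an orthonormal basis of $\Pi$, and put
$$\Phi(s)=\sum_i\av{u_{\tau_i}^2}_{x,s}.$$
Then $\Phi(s)\ge E(x,s)$ for all $s$, with equality at $s=r$. If $E(x,\cdot)$ is
differentiable at $r$, its derivative there must equal $\Phi'(r)$, and
\eqref{eq:key} gives
$$r\,\partial_rE(x,r)\ge2\gamma E(x,r).$$
Now $E$ is the trace minus the largest eigenvalue of the matrix
$(\av{u_iu_j}_{x,r})_{i,j<n}$, which is $C^1$ in $r$ by Lemma~\ref{lem:var} and
polarization. So $E(x,\cdot)$ is locally Lipschitz, and the monotonicity
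follows.

As $E(\cdot,r_0)$ is bounded on $K$, we obtain $E(x,r)\le Cr^{2\gamma}$. The
nonnegative function $|\nabla'u-u_\nu\,\nu|^2=\sum_iu_{\tau_i}^2$ is subharmonic
by Lemma~\ref{lem:var}, and its mean over $\partial B_r(x)$ is $E(x,r)$.
Comparison with its Poisson integral gives \eqref{eq:decay}.
\end{proof}

\section{The $C^{1,\alpha}$ Regularity of the Free Boundary ($\mu<2$)}

By \eqref{eq:theta} we may take $\gamma>\frac12$ in \eqref{eq:decay}, whereas
$u_\nu$ is essentially of size $r^{1/2}$. The theorem of \cite{ACS} comes from
comparing the two.

\begin{thm}\label{thm:main}
Let $u$ be a solution in $B_1$ with $0\in F$ and $\mu=D(0,0^+)<2$, and let
$0<\alpha<\theta-\frac12$. Then, after a rotation of $\Pi$, the free boundary
coincides near the origin with the graph $x_{n-1}=f(x_1,\dots,x_{n-2})$ of a
function $f$ of class $C^{1,\alpha}$.
\end{thm}

\begin{proof}
Fix $\ep>0$ with $\gamma:=\frac12+\ep+\alpha<\theta$. Below, $r_0$ is small,
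and the positive constants $c$, $C$ do not depend on the points of $K$ or on
$r\le r_0$.

\medskip\noindent
\emph{The normal.}
By \eqref{eq:limits} we may assume $D(x,r_0)\le\frac32+\ep$ on $K$. Since
$H(\cdot,r_0)$ has a positive minimum on $K$, \eqref{eq:doubling} gives
$H(x,r)\ge c\,r^{3+2\ep}$. Consider the region
$$A(x,r)=\{z\in B_{r/2}(x):\ z_n\ge r/8\}.$$
By Lemma~\ref{lem:blowup} and \eqref{eq:gradU}, with $\nu=\nu(x,r)$,
$$u_\nu\ge c\,H(x,r)^{1/2}/r\ge c\,r^{1/2+\ep}\quad\text{in }A(x,r).$$
Together with \eqref{eq:decay}, this shows that
$$\Big|\frac{\nabla'u}{|\nabla'u|}-\nu(x,r)\Big|\le Cr^\alpha
\quad\text{in }A(x,r).$$
If $x,y\in K$, $|x-y|\le r/4$ and $r/2\le s\le r$, the point $y+\frac r8e_n$
belongs to both $A(x,r)$ and $A(y,s)$. Hence
\begin{equation}\label{eq:compare}
|\nu(x,r)-\nu(y,s)|\le Cr^\alpha .
\end{equation}
Taking $y=x$ and summing over dyadic radii, we find that
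$\nu(x)=\lim_{r\to0}\nu(x,r)$ exists and that $|\nu(x,r)-\nu(x)|\le Cr^\alpha$.
Taking next $s=r=4|x-y|$ in \eqref{eq:compare}, we get
\begin{equation}\label{eq:holder}
|\nu(x)-\nu(y)|\le C|x-y|^\alpha\qquad(x,y\in K,\ |x-y|\le r_0/4).
\end{equation}
Moreover, by Lemma~\ref{lem:blowup}, $v_{x,r}\to U^{\nu(x)}$ in
$C^1(\overline{B_2^+})$, uniformly for $x\in K$.

\medskip\noindent
\emph{The graph.}
Let $x\ne y$ be nearby points of $K$, and put $r=|y-x|$, $\xi=(y-x)/r$. Then
$\nabla v_{x,r}(\xi)=0$ by (i), while
$|\nabla U^{\nu(x)}(\xi)|=\frac32c_n|\xi\cdot\nu(x)|^{1/2}$ by \eqref{eq:gradU}.
Therefore
\begin{equation}\label{eq:tangent}
(y-x)\cdot\nu(x)=o(|y-x|)\quad\text{as }|y-x|\to0,\text{ uniformly for }x,y\in K.
\end{equation}
Rotate $\Pi$ so that $\nu(0)=e_{n-1}$, write its points as $(x'',x_{n-1})$, and
let
$$Q=\{x\in\Pi:\ |x''|<\delta,\ |x_{n-1}|<\delta\}.$$
For small $\delta$ we have $F\cap Q\subset K$ and, by \eqref{eq:holder} and
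\eqref{eq:tangent},
\begin{equation}\label{eq:lip}
\nu_{n-1}(x)\ge\tfrac12,\qquad |y_{n-1}-x_{n-1}|\le|y''-x''|
\qquad(x,y\in F\cap Q).
\end{equation}
Since $v_{0,\delta}$ is $C^1$ close to $U^{e_{n-1}}$, we also have
$u(x'',\delta)>0$ and $u_n(x'',-\delta)<0$ for $|x''|<\delta$. The first of these
points lies outside $\Lambda$. The second lies in the relative interior of
$\Lambda$, by \eqref{eq:sig}. So the open segment between them meets $F$, and by
\eqref{eq:lip} the set $F\cap Q$ is the graph of a Lipschitz function $f$ on
$\{|x''|<\delta\}$. Now \eqref{eq:tangent} says that $f$ is differentiable at
every point, with
$$\partial_if(x'')=-\frac{\nu_i}{\nu_{n-1}}\big(x'',f(x'')\big),
\qquad i=1,\dots,n-2 .$$
By \eqref{eq:holder} and \eqref{eq:lip}, these derivatives are of class
$C^\alpha$.
\end{proof}

\begin{rem}
The value $\alpha=\frac14$ is admissible in every dimension. Indeed, let $X$ be
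a standard Gaussian vector in $\real^n$. By the homogeneity of $g$ and the
Schwarz inequality,
$$\frac{(\mathbb E\,g(X))^2}{\mathbb E\,g(X)^2}
=\theta\,\frac{(\mathbb E|X|^{1/2})^2}{\mathbb E|X|}\le\theta .$$
The left side involves only two coordinates, and it equals
$\frac8{\pi^2}\,\Gamma(\frac54)^2/\Gamma(\frac32)=0.7514\ldots>\frac34$.
The exponent is of secondary interest, since the free boundary is known to be
analytic near these points \cite{KPS}.
\end{rem}

\end{document}
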